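\documentclass[leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{\textbf{\Large Optimal estimation of the subdiffusion index of stochastic differential equations driven by a time-changed Brownian motion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal rate is determined for estimating the index $\beta$ of the hidden clock in a stochastic differential equation driven by a time-changed Brownian motion. The data consist of one path, recorded at $n$ equally spaced times with Gaussian errors of known standard deviation $\sigma$. The time-space-dependent coefficients are unknown, and the clocks include inverse stable and inverse tempered stable subordinators. We prove that the minimax rate is $h^{\beta/2}$, where $h=\max\{1/n,(\sigma^2/n)^{1/(1+\beta)}\}$, with no logarithmic factor. It equals $n^{-\beta/2}$ for exact data and $n^{-\beta/(2+2\beta)}$ for a fixed noise level. The upper bound combines a deconvolved count on a dyadic tree with a quantitative law of large numbers for local functionals of the solution. The lower bound rests on the fact that the infinitely many traps shorter than $h$ carry a summable amount of Fisher information.
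\vspace{3mm}

\noindent\textit{Key words:} stochastic differential equation, inverse subordinator, time-changed Brownian motion, anomalous diffusion, measurement error, minimax rate.
\vspace{3mm}

\noindent\textit{2020 Mathematics Subject Classification:} 62M09, 60H10, 60K50, 62C20.
\end{abstract}

\section{Introduction}

Consider a Brownian motion $B$ and the inverse $E$ of an independent subordinator $D$. When $D$ is stable with index $\beta\in(0,1)$, the process $B\circ E$ is the scaling limit of random walks with heavy-tailed waiting times \cite{MS}, and it is a basic model for particles that are repeatedly trapped \cite{MK}. External forces and inhomogeneous media lead to the stochastic differential equation (SDE)
\begin{align}\label{SDE}
X_t=x_0+\int_0^tF(s,X_s)\,\dd E_s+\int_0^tG(s,X_s)\,\dd B_{E_s},
\end{align}
whose calculus is developed in \cite{Kob}. Jin and Kobayashi \cite{JK} proved strong convergence of an Euler-type scheme for \eqref{SDE}, and Bio\v{c}i\'c, Jin and Kobayashi \cite{BJK} recently obtained sharp orders on deterministic grids. Thus paths can be computed once the clock is specified. In applications the clock is hidden. Its index $\beta$, which is both the exponent of the mean square displacement of $B\circ E$ and the order of the associated fractional Fokker--Planck equation, has to be inferred from measurements.

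In this paper we determine how accurately this can be done from a single path. The data are
\begin{align}\label{data}
Y_i=X_{i/n}+\sigma\ve_i,\qquad i=0,\dots,n,
\end{align}
where the $\ve_i$ are independent standard Gaussian vectors, independent of $X$. The noise level $\sigma\in[0,1]$ is known and may depend on $n$ in any way. Put
\begin{align}\label{rate}
h_n(\beta)=\max\Bigl\{\frac1n,\Bigl(\frac{\sigma^2}{n}\Bigr)^{1/(1+\beta)}\Bigr\},\qquad r_n(\beta)=h_n(\beta)^{\beta/2}.
\end{align}
\textit{Theorem \ref{upper} gives an estimator with error of order $r_n(\beta)$, uniformly over unknown $\beta$, $F$, $G$ and a nonparametric class of L\'evy measures. Theorem \ref{lower} shows that no estimator has a better rate, even if $D$ is known to be stable, $F=0$ and $G$ is an unknown constant.} To interpret \eqref{rate}, note that a particle which moves during a time interval of length $h$ travels a distance of order $h^{\beta/2}$, while averaging over that interval reduces the noise to $\sigma/\sqrt{nh}$. Hence $h_n(\beta)$ is the finest time scale on which motion is visible. Motion occurs in about $h^{-\beta}$ intervals of length $h$, and this number is the effective sample size.

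Estimation of $\beta$ has a large literature. The time-averaged mean square displacement of one path is approximately linear in the lag whatever the value of $\beta$ \cite{He}, so its slope does not reveal the index. One may instead use the lengths of the constant periods \cite{JW} or their number. The latter method, due to Kerger and Kobayashi \cite{KK}, is derived from the approximation scheme used in \cite{JK} and is consistent as the number of paths and the time horizon both grow. Limit theorems for box counts of the range of $D$ appear in \cite{Savov,Barker}. All of these require the constant periods to be visible, which they are not in \eqref{data}. Power variations are used in \cite{MWBK} to distinguish trapping from fractional Brownian motion, and high-frequency tests against non-It\^o semimartingales are given in \cite{AJ}. The effect of noise on the standard diagnostics is studied in \cite{JBM}, and many estimators are compared on simulated noisy paths in \cite{AnDi}. To our knowledge, neither the optimal rate nor an estimator attaining it was known for noisy observations, even for $X=B\circ E$.

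The closest optimality results concern other processes. At a fixed noise level, the volatility of an It\^o diffusion can be estimated at rate $n^{-1/4}$ \cite{GJ}. The Hurst index of a fractional Brownian motion with variance $t^\beta$ can be estimated at rate $n^{-1/(2+2\beta)}$ \cite{GH,Szy}. Our rate is the $\beta$th power of the latter. The two main models of subdiffusion therefore differ polynomially in statistical difficulty.

Those results rely on quadratic statistics and Gaussian likelihoods. Here the signal occupies a vanishing fraction of the time axis, while the noise is present everywhere. Thresholding each local average separately costs a logarithmic factor and creates a bias depending on $\beta$ and $G$. We instead multiply smoothed indicators along the branches of a dyadic tree, choosing them so that the noise can be deconvolved exactly, and then compare two sampling frequencies. Local averaging is borrowed from \cite{JLMPV}, the comparison of two scales after a pilot estimate from \cite{GH}, and the use of ancestors in a tree from wavelet thresholding \cite{Autin}. Since $X$ has neither stationary increments nor absolutely continuous quadratic variation, we first prove in Section \ref{sec2} the law of large numbers needed to analyze such statistics. The estimator is treated in Section \ref{sec3}.

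For the lower bound, the difficulty is that clocks with different indices have mutually singular laws, because of their small jumps. In Section \ref{sec4} we show that inserting a trap of length $x$, in units of $h_n(\beta)$, moves the conditional law of the noisy data by a Hellinger distance of order $x^{(1+\beta)/2}$. This is integrable against the L\'evy measure near $0$ precisely because $\beta<1$.

\section{Local functionals of time-changed diffusions}\label{sec2}

Throughout, $d\ge1$, $K\ge2$ and $0<\beta_-<\beta_+<1$ are fixed. The letters $C,c$ denote positive constants depending only on these numbers and, where applicable, on the order of a moment. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$. The pair $(B,D)$ is a L\'evy process in a filtration $(\F_s)$ satisfying the usual conditions, $B$ is a $d$-dimensional Brownian motion, $D$ is a driftless subordinator with infinite L\'evy measure $\nu$, and $E_t=\inf\{s:D_s>t\}$. A solution of \eqref{SDE} is a process $X=\bar X\circ E$ with
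\[
\dd\bar X_s=F(D_s,\bar X_s)\,\dd s+G(D_s,\bar X_s)\,\dd B_s,\qquad \bar X_0=x_0;
\]
see \cite{Kob}. We assume that $F$ is measurable, that the $d\times d$ matrix $G$ is $C^2$ in $x$, and that
\begin{align}\label{coef}
\begin{gathered}
|F|\le K,\qquad K^{-2}I\le GG^\top\le K^2I,\qquad |\partial_xG|+|\partial_x^2G|\le K,\\
|G(t,x)-G(s,x)|\le K|t-s|^{1/2}.
\end{gathered}
\end{align}
The coefficients are extended to be constant in $t\ge1$. A weak solution exists and is unique in law by Girsanov's theorem. Let $X^1$ be the first coordinate of $X$ and let $g\in[1/K,K]$ be the Euclidean norm of the first row of $G$.

\textit{In this section $F=0$ and $D$ is stable with index $\beta\in[\beta_-,\beta_+]$}, so that $\nu$ equals
\[
\nu_\beta(\dd y)=\frac{\beta}{\Gamma(1-\beta)}\,y^{-1-\beta}\,\dd y .
\]
We recall some standard facts \cite{Bertoin}. The variable $E_t$ has the law of $t^\beta E_1$, mean $t^\beta/\Gamma(1+\beta)$ and all positive moments. Moreover,
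\begin{align}\label{small}
\P(E_1\le x)=\P(D_x\ge1)\le\frac{1-e^{-x}}{1-e^{-1}}\le2x .
\end{align}
Put $T_t=D_{E_t}$. The clock is constant on $[t,T_t]$, and the increments of $(B,D)$ after $E_t$ form a copy of $(B,D)$ independent of $\F_{E_t}$. The overshoot $T_y-y$ has density
\begin{align}\label{over}
p(y,a)=\frac{1}{\Gamma(\beta)\Gamma(1-\beta)}\,\frac{y^\beta a^{-\beta}}{y+a},\qquad a>0 .
\end{align}

We consider functionals of the path on windows made of seven grid intervals, as required in Section \ref{sec3}. Let $f:C[0,7]\to\R$ be even and twice continuously Fr\'echet differentiable, with
\begin{align}\label{fcond}
f(0)=0,\qquad |f(w)|+\|f'(w)\|+\|f''(w)\|\le L(1+\|w\|_\infty^4).
\end{align}
For $a\ge0$ let $W^a_t=B^1_{E_{(t-a)^+}}$, $0\le t\le7$. Define $\phi(\gamma,a)=\E f(\gamma W^a)$ and
\[
\bar f(\gamma)=\frac1{\Gamma(1-\beta)}\int_0^7\phi(\gamma,a)a^{-\beta}\,\dd a,\qquad
[f]=\sup_{\substack{a\ge0\\ 1/K\le\gamma\le K}}\bigl(\|f(\gamma W^a)\|_2+|\partial_\gamma\phi(\gamma,a)|\bigr).
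\]
In the main theorem of this section, the leading error depends on $f$ only through $[f]$, which can be much smaller than $L$.

\begin{theorem}\label{LLN}
For $H\in(0,1]$ let $w_k(t)=H^{-\beta/2}(X^1_{(k+t)H}-X^1_{kH})$, $0\le t\le 7$. For all integers $0\le k_0<k_1\le1/H$,
\[
\biggl\|H^\beta\sum_{k=k_0}^{k_1-1}f(w_k)-\int_{k_0H}^{k_1H}\bar f\bigl(g(t,X_t)\bigr)\,\dd E_t\biggr\|_2
\le C\bigl([f]H^{\beta/2}+LH^{\beta\wedge\frac12}\bigr).
\]
\end{theorem}

Call an interval \textit{active} if the clock is not constant on it. The proof uses the following count.

\begin{lemma}\label{count}
Among $M$ consecutive intervals of equal length starting at time $t$, the number of active ones has $L^p$ norm at most $CM^\beta$, also conditionally on $\F_{E_t}$.
\end{lemma}

\begin{proof}
By scaling, let the length be $1$. Starting from $T_t$, repeatedly run $D$ until it has advanced by more than $1$. Each such step accounts for at most two active intervals. The steps are i.i.d., and by \eqref{over} each exceeds $M$ with probability at least $cM^{-\beta}$. The count is thus dominated by twice a geometric variable with that parameter.
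\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
Let $\G_k=\F_{E_{kH}}$, $a_k=(T_{kH}-kH)/H$ and $\gamma_k=g(T_{kH},X_{kH})$. Almost surely, the window $[kH,(k+7)H]$ is active exactly when $a_k<7$. Suppose that $\xi_k$ is $\G_{k+7}$-measurable and $\E[\xi_k^2\mid\G_k]\le z^2\mathbf 1_{\{a_k<7\}}$. Then
\begin{align}\label{sums}
\Bigl\|\sum_k\bigl(\xi_k-\E[\xi_k\mid\G_k]\bigr)\Bigr\|_2\le CzH^{-\beta/2},\qquad
\Bigl\|\sum_k\xi_k\Bigr\|_2\le CzH^{-\beta}.
\end{align}
For the first bound, split the sum into seven martingales and apply Lemma \ref{count} with $p=1$. The second then follows from Lemma \ref{count} with $p=2$.

\textit{Step 1: freezing the coefficient.}
Put $U_t=H^{-\beta/2}(B_{E_{(k+t)H}}-B_{E_{kH}})$. Within the window, $\dd E$ is carried by times at distance at most $7H$ from $T_{kH}$. Expanding $G$ around $(T_{kH},X_{kH})$ and using \eqref{coef} and the Burkholder--Davis--Gundy inequality gives
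\begin{align}\label{freeze}
w_k=w_k^{(1)}+H^{\beta/2}w_k^{(2)}+H^{\beta\wedge\frac12}w_k^{(3)} .
\end{align}
Here
\[
w^{(1)}_k=\sum_iG_{1i}U^i,\qquad w_k^{(2)}=\sum_{i,j,l}(\partial_lG_{1i})G_{lj}\int_0^\cdot U^j\,\dd U^i,
\]
with the coefficients evaluated at $(T_{kH},X_{kH})$. All three paths vanish if $a_k\ge7$, and their suprema have bounded moments of every order given $\G_k$. By \eqref{fcond},
\[
f(w_k)=f(w_k^{(1)})+H^{\beta/2}f'(w_k^{(1)})w_k^{(2)}+\rho_k,
\]
where $\rho_k$ has conditional $L^2$ norm at most $CLH^{\beta\wedge\frac12}\mathbf 1_{\{a_k<7\}}$. The middle term changes sign when $U$ is replaced by $-U$, so its conditional mean is zero. This is the parity argument of \cite{BGJPS}. By \eqref{sums}, the last two terms contribute at most $CLH^{\beta\wedge\frac12}$ to the error.

Given $\G_k$, the path $w_k^{(1)}$ has the law of $\gamma_kW^{a_k}$. By \eqref{sums}, replacing $f(w_k^{(1)})$ by $\phi(\gamma_k,a_k)$ costs $C[f]H^{\beta/2}$. Since $|\bar f|+|\bar f'|\le C[f]$ on $[1/K,K]$, at the same cost we may replace the integral over each $[kH,(k+1)H]$ first by $\bar f(\gamma_k)(E_{(k+1)H}-E_{kH})$ and then by $H^\beta\bar f(\gamma_k)e(a_k)$, where $e(a)=\E E_{(1-a)^+}$. It remains to prove
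\begin{align}\label{goal}
\Bigl\|\sum_k\zeta(\gamma_k,a_k)\Bigr\|_2\le C[f]H^{-\beta/2},\qquad
\zeta(\gamma,a):=\phi(\gamma,a)-\bar f(\gamma)e(a).
\end{align}

\textit{Step 2: averaging the overshoot.}
Let $l\ge k$ and $y=l-k-a_k$. If $y\le-7$, then $a_l\ge7$ and $\zeta(\gamma,a_l)=0$. If $y\ge1$, then $a_l$ has density $p(y,\cdot)$ given $\G_k$, and
\begin{align*}
\E[\phi(\gamma,a_l)\mid\G_k]&=\bar f(\gamma)\frac{y^{\beta-1}}{\Gamma(\beta)}+O([f]y^{\beta-2}),\\
\E[e(a_l)\mid\G_k]&=\frac{(y+1)^\beta-y^\beta}{\Gamma(1+\beta)}=\frac{y^{\beta-1}}{\Gamma(\beta)}+O(y^{\beta-2}).
\end{align*}
The leading terms cancel in $\zeta$, and likewise in $\partial_\gamma\zeta$. At most eight indices $l$ have $-7<y<1$. Since $\beta-2<-1$, the function
\[
R_k(\gamma)=\sum_{l=k}^{k_1-1}\E[\zeta(\gamma,a_l)\mid\G_k]
\]
satisfies $|R_k|+|R_k'|\le C[f]$ on $[1/K,K]$. It is random only through $T_{kH}$. As in Gordin's method \cite{Gordin}, write the sum in \eqref{goal} as
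\[
R_{k_0}(\gamma_{k_0})+\sum_k\bigl(R_{k+1}(\gamma_k)-\E[R_{k+1}(\gamma_k)\mid\G_k]\bigr)
+\sum_k\bigl(R_{k+1}(\gamma_{k+1})-R_{k+1}(\gamma_k)\bigr).
\]
If $a_k>1$, then $T_{(k+1)H}=T_{kH}$ and both summands vanish. The first sum therefore has norm at most $C[f]H^{-\beta/2}$ by \eqref{sums}. For the second, \eqref{coef} and the bound $\P(T_1>x)\le Cx^{-\beta}$ give
\[
\E[|\gamma_{k+1}-\gamma_k|^2\mid\G_k]\le C\bigl(H^\beta+\E[1\wedge HT_1]\bigr)\le CH^\beta .
\]
The second bound in \eqref{sums}, with $z=C[f]H^{\beta/2}$, completes the proof of \eqref{goal}.
\end{proof}

\begin{example}
For $f(w)=w(1)^2$ one finds $\bar f(\gamma)=\gamma^2$. Sums of squared increments thus converge without any normalization involving $\beta$. For $f(w)=w(1)^4$ one obtains, in $L^2$,
\[
H^{-\beta}\sum_{(k+1)H\le1}(X^1_{(k+1)H}-X^1_{kH})^4=\frac{6}{\Gamma(2+\beta)}\int_0^1g(t,X_t)^4\,\dd E_t+O(H^{\beta/2}).
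\]
Fourth powers will accordingly provide our pilot estimator.
\end{example}

\section{Estimation of the index from noisy observations}\label{sec3}

Let $\Theta$ be the set of all $\theta=(\beta,\nu,x_0,F,G)$ such that $\beta\in[\beta_-,\beta_+]$, the coefficients satisfy \eqref{coef}, and $\nu=\rho\nu_\beta$ on $(0,1]$ with
\begin{align}\label{levy}
\int_0^1(\rho-1)^2\,\dd\nu_\beta+\nu(1,\infty)\le K .
\end{align}
For suitable $K$ this covers stable and tempered stable subordinators, as well as their sums with independent stable subordinators of index less than $\beta/2$. A constant factor in $\nu$ can be absorbed in $F$ and $G$. The estimator uses only the first coordinates of the data.

Fix an integer $m\ge9$ and a sampling step $\Delta\in\{1/n,2/n\}$. Put $h=m\Delta$ and $H_j=2^jh$. For $j\ge0$ choose two sets $I_j^\pm\subset\{0,\dots,2^jm-1\}$ of cardinality
\[
m_j=\Bigl\lfloor\frac{2^jm}{4(j+1)^2}\Bigr\rfloor\ge\frac{2^jm}{8(j+1)^2}
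\]
such that all the periodic sets $I_j^\pm+2^jm\mathbb Z$ are disjoint. This can be done by induction on $j$ because $\sum_j\frac1{2(j+1)^2}<1$. The same sets are used for both values of $\Delta$. For $w\in C[0,7]$ let
\[
\ell_j(w)=\frac1{m_j}\sum_{i\in I_j^+}w\Bigl(6+\frac i{2^jm}\Bigr)-\frac1{m_j}\sum_{i\in I_j^-}w\Bigl(\frac i{2^jm}\Bigr).
\]

A \textit{node} $Q=(j,k)$ of level $j$ is the interval $[(k+2)H_j,(k+3)H_j]$. Its \textit{window} is $[kH_j,(k+7)H_j]$. If $j\ge1$, its children $Q',Q''$ are its two halves. The windows of all its proper descendants lie in $[(k+1)H_j,(k+5)H_j]$. Nodes of level $0$ are \textit{leaves}. Let $x_Q=\ell_j(X^1_{(k+\cdot)H_j})$ and let $y_Q$ be the same expression computed from the data. No observation is used twice. Hence, given $X$, the $y_Q$ are independent Gaussian variables with means $x_Q$ and variances $\sigma_j^2=2\sigma^2/m_j$.

For $\tau>0$ set
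\[
\kappa=\frac{1-\beta_+}{8},\qquad \alpha=\frac12-2\kappa\ge\frac\beta2+2\kappa,\qquad \tau_j=2^{-\alpha j}\tau .
\]
Since $\sigma_j/\tau_j\le4(j+1)2^{-2\kappa j}\sigma/(\tau\sqrt m)$, there is a constant $c_1>0$ such that
\begin{align}\label{noise}
\sigma\le c_1\tau\sqrt m
\end{align}
implies $\sigma_j/\tau_j\le2^{-\kappa j}/4$ for all $j$. Under \eqref{noise} define
\[
Z_Q=1-\frac{\tau_j}{(\tau_j^2-\sigma_j^2)^{1/2}}\exp\Bigl(-\frac{y_Q^2}{2(\tau_j^2-\sigma_j^2)}\Bigr).
\]
A Gaussian convolution gives
\begin{align}\label{deconv}
\bar Z_Q:=\E[Z_Q\mid X]=1-\exp\bigl(-x_Q^2/(2\tau_j^2)\bigr),
\end{align}
which does not involve $\sigma$ and vanishes when the window is inactive. Put $S_Q=Z_Q$ for leaves and $S_Q=Z_Q(S_{Q'}+S_{Q''})$ otherwise. The \textit{roots} are the nodes of level $J=\lceil(\log n)^{2/3}\rceil$ whose windows lie in $[0,1]$, and our basic statistic is
\[
S(\Delta,\tau)=\sum_{Q\ \mathrm{root}}S_Q .
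\]

The estimator depends on two constants $u_0$ and $C_0\ge9$ and is computed as follows.
\begin{enumerate}
\item With $m=\lceil n^{9/10}\rceil$, let $P(\Delta)$ be the sum of $y_Q^4$ over all leaves with windows in $[0,1]$. Put $\tilde\beta=\log_2(P(2/n)/P(1/n))$, or $\tilde\beta=0$ if either sum vanishes. Round $\tilde\beta$ to the nearest point $\beta'$ of a uniform grid of $[\beta_-,\beta_+]$ with mesh between $1/(2\log n)$ and $1/\log n$.
\item Now take $m=\lceil C_0nh_n(\beta')\rceil$ and $\tau=(m/n)^{\beta'/2}/u_0$, and set
\begin{align}\label{est}
\hat\beta_n=\Leb\bigl\{b\in[0,1]:\ 2^bS(2/n,2^{b/2}\tau)<S(1/n,\tau)\bigr\}.
\end{align}
\end{enumerate}

We can now state the first main theorem.

\begin{theorem}\label{upper}
The constants $u_0$ and $C_0$ can be chosen, depending only on $d,K,\beta_\pm$, so that
\[
\lim_{M\to\infty}\ \limsup_{n\to\infty}\ \sup_{\sigma\in[0,1]}\ \sup_{\theta\in\Theta}\ \P_\theta\bigl(|\hat\beta_n-\beta|>Mr_n(\beta)\bigr)=0 .
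\]
\end{theorem}

The proof is based on a change of measure and on an expansion of $S(\Delta,\tau)$. For $\theta\in\Theta$ write $\theta^0=(\beta,\nu_\beta,x_0,0,G)$.

\begin{lemma}\label{reduce}
For every event $A$ determined by the data and every $s>0$,
\[
\P_\theta(A)\le Ce^{-s}+e^{Cs}\,\P_{\theta^0}(A)^{1/2}.
\]
\end{lemma}

\begin{proposition}\label{expand}
There are constants $v_*\ge1$ and $c_2>0$, and $C^1$ functions $\Phi$ on $(0,\infty)$ depending on $\beta,m,J$ but not on $\Delta,\tau,\sigma$, such that
\begin{align}\label{mono}
2\Phi(v)-v\Phi'(v)\ge c_2\quad\text{for } v\ge v_*,
\end{align}
and the following holds under $\P_{\theta^0}$ for $n\ge C$. If \eqref{noise} holds, $h\le n^{-1/3}$, and $u:=h^{\beta/2}/\tau\in[Kv_*,10Kv_*]$, then
\begin{align}\label{expansion}
\Bigl\|h^\beta S(\Delta,\tau)-\int_0^1\Phi\bigl(ug(t,X_t)\bigr)\,\dd E_t\Bigr\|_2\le Ch^{\beta/2}.
\end{align}
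\end{proposition}

\begin{proof}[Proof of Lemma \ref{reduce}]
A jump larger than $1$ carries $D$ beyond the observation period. So we may replace $\nu$ on $(1,\infty)$ by the multiple of $\nu_\beta$ with the same mass, without changing the law of the data. Then $\int_0^\infty(\rho-1)^2\,\dd\nu_\beta\le C$. By the Girsanov theorems for Poisson measures and for Brownian motion, the law of $(D,\bar X)$ on $[0,s]$ under $\theta$ has a density with respect to its law under $\theta^0$, with second moment at most $e^{Cs}$. By the Cauchy--Schwarz inequality,
\[
\P_\theta(A\cap\{E_1<s\})\le e^{Cs}\,\P_{\theta^0}(A)^{1/2}.
\]
Since $2\rho\ge1-(\rho-1)^2$, the Laplace exponent of $D$ satisfies $2\psi(\lambda)\ge\lambda^\beta-C$. Choosing a constant $\lambda$ with $\psi(\lambda)\ge1$ gives $\P_\theta(E_1\ge s)\le\P_\theta(D_s\le1)\le e^{\lambda-s}$.
\end{proof}

To prove Proposition \ref{expand}, let $\bar S_Q$ and $\bar S$ be the conditional means of $S_Q$ and $S(\Delta,\tau)$ given $X$. They obey the same recursion with $\bar Z_Q$ in place of $Z_Q$. Sums over nodes will run over the roots and their descendants. Telescoping over the levels gives
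\begin{align}\label{tele}
\bar S=\sum_{Q\text{ of level }0}\bar Z_Q-\sum_{j=1}^J\ \sum_{Q\text{ of level }j}(1-\bar Z_Q)(\bar S_{Q'}+\bar S_{Q''}).
\end{align}
Let $Q=(j,k)$ and let $w_k$ be as in Theorem \ref{LLN} with $H=H_j$. If $P$ is a descendant of $Q$ of level $l\le j$, then $x_P/\tau_l$ equals $u2^{j\beta/2+\alpha l}$ times a fixed linear functional of $w_k$ of norm at most $2$. Hence the summand of $Q$ in \eqref{tele} has the form $f_j(uw_k)$, where $f_j$ depends only on $j,m,\beta$. It is a sum of $2^j$ products of $j+1$ factors. For $u\le C$, the functional $f_j(u\,\cdot)$ is even and satisfies \eqref{fcond} with $L=C16^j$. The next lemma shows that the typical size of $f_j$ is far smaller.

\begin{lemma}\label{key}
Let $j\ge1$, $a\ge0$ and $v>0$. Identify the window of a node of level $j$ with $[0,7]$, and let $A$ be the number of its leaves whose windows are active for the clock of $W^a$. Put $\xi=v2^{j(\alpha+\beta/2)}\ell_j(W^a)$. Then
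\begin{align}
\E[A^2e^{-\xi^2/4}]&\le Cv^{-1}2^{j(\beta-2\kappa)},\label{key1}\\
\|f_j(vW^a)\|_2+\|v\partial_vf_j(vW^a)\|_2&\le Cjv^{-1/2}2^{j(\beta/2-\kappa)}.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
Let $T$ be the first value of $a+D$ that is at least $1$, and let $V$ be the increment of the clock over $[T,T+1]$. Then $V$ has the law of $E_1$. The leaf windows lie in $[1,5]$, so $A>0$ implies $T<5$. Given the clock, $\ell_j(W^a)$ is centered Gaussian, and its variance is at least the increment of the clock over $[1,6]$. On $\{A>0\}$ this is at least $V$. Therefore
\[
\E[A^2e^{-\xi^2/4}]\le\frac{C\,\E[A^2V^{-1/2}]}{v2^{j(\alpha+\beta/2)}}
\le\frac{C\|A\|_6^2\,\|V^{-1/2}\|_{3/2}}{v2^{j(\alpha+\beta/2)}}\le Cv^{-1}2^{j(3\beta/2-\alpha)}
\]
by Lemma \ref{count} and \eqref{small}. This proves \eqref{key1}.

At most $A$ of the products in $f_j(vW^a)$ are nonzero functions of $v$. Each consists of $e^{-\xi^2/2}$ and $j$ factors of the form $1-e^{-v^2z^2/2}$. These factors and their images under $v\partial_v$ lie in $[0,1]$. So $|f_j|+|v\partial_vf_j|\le CjAe^{-\xi^2/4}$, and \eqref{key2} follows.
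\end{proof}

\begin{proof}[Proof of Proposition \ref{expand}]
Define $\Phi=\bar f_0-\sum_{j=1}^J2^{-j\beta}\bar f_j$.

\textit{Step 1: proof of \eqref{mono}.}
Let $V_a$ be the variance of $\ell_0(W^a)$ given the clock, and put $z=(1+v^2V_a)^{-1/2}$. The conditional mean of $f_0(vW^a)$ is $1-z$, and
\[
(2-v\partial_v)(1-z)=(1-z)^2(2+z)\ge0 .
\]
For $a\in[1,5]$, the variable $V_a$ dominates a copy of $E_1$. By \eqref{small}, there is $c_2>0$ with $2\bar f_0-v\bar f_0'\ge2c_2$ for all $v\ge1$. By \eqref{key2}, the levels $j\ge1$ contribute at most $Cv^{-1/2}$ in absolute value to $2\Phi-v\Phi'$. So \eqref{mono} holds for a large constant $v_*$.

\textit{Step 2: the conditional mean.}
Apply Theorem \ref{LLN} to $f_j(u\,\cdot)$ with $H=H_j$, and multiply by $2^{-j\beta}=h^\beta/H_j^\beta$. By \eqref{key2}, and trivially for $j=0$, the error at level $j$ is at most
\[
C\bigl((j+1)2^{-\kappa j}h^{\beta/2}+16^jh^{\beta\wedge\frac12}\bigr).
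\]
These errors sum to at most $Ch^{\beta/2}$, because $16^J=n^{o(1)}$, $h\le n^{-1/3}$ and $(\beta\wedge\frac12)-\beta/2\ge c$. At every level, the interval of integration contains $[2H_J,1-7H_J]$. Extending all the integrals to $[0,1]$ costs at most $CH_J^\beta\le Ch^{\beta/2}$. In view of \eqref{tele}, this proves \eqref{expansion} with $\bar S$ in place of $S(\Delta,\tau)$.

\textit{Step 3: the noise.}
It remains to show that $\E\Var(S(\Delta,\tau)\mid X)\le Ch^{-\beta}$. We have $0\le1-Z_Q\le2$, and $Z_Q$ is a $\tau_j^{-1}$-Lipschitz function of $y_Q$. Hence
\begin{align}\label{varZ}
\Var(Z_Q\mid X)\le\min\bigl\{2(1-\bar Z_Q),\ 4^{-\kappa j}/16\bigr\}.
\end{align}
By conditional independence, $V_Q:=\Var(S_Q\mid X)$ satisfies
\[
V_Q=\E[Z_Q^2\mid X]\,(V_{Q'}+V_{Q''})+\Var(Z_Q\mid X)\,(\bar S_{Q'}+\bar S_{Q''})^2 .
\]
If the window of $Q$ is inactive, all conditional means in its subtree vanish, and induction gives $V_Q\le2^{-\kappa j^2}$. In any case,
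\[
V_Q\le V_{Q'}+V_{Q''}+2(1-\bar Z_Q)A_Q^2,
\]
where $A_Q$ is the number of leaves below $Q$ with active windows. Apply this downward from the roots, stopping at leaves and at nodes with inactive windows. There are at most $n$ roots, so
\[
\Var(S(\Delta,\tau)\mid X)\le n2^{-\kappa J^2}+2\,\#\{Q\text{ with active window}\}+2\sum_{Q\text{ not a leaf}}(1-\bar Z_Q)A_Q^2 .
\]
The first term tends to $0$. By Lemma \ref{count}, the second has mean at most $C\sum_jH_j^{-\beta}\le Ch^{-\beta}$. In the third, $\bar Z_Q$ is a $C2^j$-Lipschitz function of $w_k$, and $A_Q\le2^j$. Replacing $w_k$ by $w_k^{(1)}$ and using \eqref{freeze} and \eqref{key1} yields
\[
\E[(1-\bar Z_Q)A_Q^2\mid\G_k]\le C\bigl(2^{j(\beta-2\kappa)}+8^jH_j^{\beta/2}\bigr)\mathbf 1_{\{a_k<7\}} .
\]
So level $j$ contributes at most $C(2^{-2\kappa j}h^{-\beta}+8^jh^{-\beta/2})$ in mean. The sum over $j\le J$ is at most $Ch^{-\beta}$.
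\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{reduce}, we may work under $\P_{\theta^0}$.

Consider first the pilot, for which $h\asymp n^{-1/10}$. For $f=\ell_0^4$ we have $\bar f(\gamma)=q_m\gamma^4$, where $q_m$ does not depend on $\Delta$. Moreover $q_m\ge c$, by the lower bound on $V_a$ in Step 1 above. The noise changes $P(\Delta)$ by at most $Ch^{-1}m^{-1/2}\le Ch^{7/2}$ in $L^1$. Theorem \ref{LLN} therefore gives
\[
\E\Bigl|(m\Delta)^{-\beta}P(\Delta)-q_m\int_0^1g(t,X_t)^4\,\dd E_t\Bigr|\le Cn^{-\beta/20}.
\]
By \eqref{small}, $\tilde\beta-\beta=O_\P(n^{-\beta/20})$ uniformly. So $|\beta'-\beta|\le1/\log n$ with probability tending to $1$ uniformly. At most five grid points satisfy this inequality. By a union bound, it suffices to treat one such deterministic $\beta'$.

Take $u_0=3Kv_*$ and $C_0=\max\{9,u_0^2/c_1^2\}$, and now let $h=m/n$ with $m$ as in the second step of the estimator. Then
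\[
u_0^2\tau^2m=nh^{1+\beta'}\ge C_0nh_n(\beta')^{1+\beta'}\ge C_0\sigma^2,
\]
so \eqref{noise} holds for all the statistics in \eqref{est}. The function $\log h_n(\cdot)$ is Lipschitz with constant $\log n$. Hence $h\asymp h_n(\beta)\le n^{-1/2}$. The statistic $S(1/n,\tau)$ has parameter
\[
u=u_0h^{(\beta-\beta')/2}\in[e^{-1/2}u_0,\,e^{1/2}u_0],
\]
and $S(2/n,2^{b/2}\tau)$ has parameter $2^{(\beta-b)/2}u$. Both parameters lie in $[Kv_*,10Kv_*]$. Put
\[
\Lambda(v)=v^{-2}\int_0^1\Phi\bigl(vg(t,X_t)\bigr)\,\dd E_t .
\]
Proposition \ref{expand} applies to both statistics \textit{with the same} $\Phi$, and gives
\[
\tau^2\bigl(2^bS(2/n,2^{b/2}\tau)-S(1/n,\tau)\bigr)=\Lambda(2^{(\beta-b)/2}u)-\Lambda(u)+\mathcal E(b),
\]
where $\|\mathcal E(b)\|_2\le Ch^{\beta/2}$ for every $b\in[0,1]$. By \eqref{mono}, $\Lambda'\le-cE_1$ on $[Kv_*,10Kv_*]$. Thus the difference of the two values of $\Lambda$ has the sign of $b-\beta$ and modulus at least $cE_1|b-\beta|$. On $\{E_1\ge\eta\}$ it follows that
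\[
|\hat\beta_n-\beta|\le\Leb\{b\in[0,1]:|\mathcal E(b)|\ge c\eta|b-\beta|\}.
\]
By Chebyshev's inequality, the right side has mean at most
\[
\int_\R\min\Bigl\{1,\frac{Ch^\beta}{\eta^2x^2}\Bigr\}\,\dd x\le\frac{Ch^{\beta/2}}\eta .
\]
With \eqref{small}, this yields $\P(|\hat\beta_n-\beta|>Mr_n(\beta))\le2\eta+C/(\eta M)$. Take $\eta=M^{-1/2}$.
\end{proof}

\section{Optimality of the rate}\label{sec4}

The second main theorem shows that $r_n(\beta)$ cannot be improved near any value of the index. Constants in this section may also depend on $\beta$.

\begin{theorem}\label{lower}
Let $\beta\in[\beta_-,\beta_+)$. There is $c_3>0$ such that the following holds for all large $n$ and all $\sigma\in[0,1]$. Put $h=h_n(\beta)$ and $b=\beta+c_3r_n(\beta)$, and for $u\in\{\beta,b\}$ let
\[
\theta_u=\bigl(u,\ \nu_u,\ 0,\ 0,\ h^{(\beta-u)/2}I\bigr)\in\Theta .
\]
Then the laws of the data under $\theta_\beta$ and $\theta_b$ are at total variation distance at most $1/2$. Consequently, every estimator $\hat\beta$ satisfies
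\[
\max_{u\in\{\beta,b\}}\P_{\theta_u}\bigl(|\hat\beta-u|\ge c_3r_n(\beta)/2\bigr)\ge\frac14 .
\]
\end{theorem}

Note that $(b-\beta)\log n\to0$. Hence $h^{(\beta-b)/2}\to1$ and $r_n(b)/r_n(\beta)\to1$. After dividing time by $h$ and space by $h^{\beta/2}$, the data under $\theta_u$ have the law of
\begin{align}\label{rescaled}
B_{E_{i\Delta}}+\sigma h^{-\beta/2}\ve_i,\qquad 0\le i\Delta\le1/h,\qquad \Delta:=\frac1{nh}\le1,
\end{align}
where $E$ is an inverse $u$-stable subordinator. By \eqref{rate}, either $\Delta=1$ or the noise variance in \eqref{rescaled} equals $1/\Delta$.

In each case we compare richer data that are generated sequentially. Write $\dH^2(P,Q)=\int(\sqrt{\dd P}-\sqrt{\dd Q})^2$. We use the following consequence of \cite{KLS}. Let $P,Q$ be two laws of a finite random sequence, and let $d_i$ be the Hellinger distance between their conditional laws of the $i$th term given the earlier terms. There is an absolute constant $c_0>0$ such that
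\begin{align}\label{chain}
\E_P\sum_id_i^2\le c_0\quad\Longrightarrow\quad\sup_A|P(A)-Q(A)|\le\tfrac14 .
\end{align}
We also use the standard inequality
\begin{align}\label{fisher}
\dH^2(P_\beta,P_b)\le\frac{b-\beta}4\int_\beta^b\mathcal I_u\,\dd u
\end{align}
for a family $(P_u)$ with bounded Fisher information $\mathcal I_u$. It holds if the densities are positive and $C^1$ in $u$, or if the family is differentiable in quadratic mean.

The case $\Delta=1$ rests on the next lemma.

\begin{lemma}\label{exact}
For $a\in(0,1]$, the laws of $(E_a,T_a)$ for the indices $\beta$ and $b$ satisfy $\dH^2\le C(b-\beta)^2(1+\log^2a)$.
\end{lemma}

\begin{proof}
Let $s=E_a$, $y=D_{E_a-}$ and $z=T_a-y$. By the compensation formula, their joint law is $\dd s\,\P(D_s\in\dd y)\,\nu_u(\dd z)$ on $\{y<a<y+z\}$. Kanter's formula \cite{Kanter} states that $\P(D_s\le y)=\pi^{-1}\int_0^\pi e^{-w}\,\dd\vartheta$, where
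\[
w^{1-u}=sy^{-u}\,\frac{\sin^u(u\vartheta)\,\sin^{1-u}((1-u)\vartheta)}{\sin\vartheta}.
\]
So $(s,y,z)$ is a marginal of a vector $(s,y,z,\vartheta)$ with density
\[
\frac{u^2}{\pi\Gamma(2-u)}\,y^{-1}we^{-w}z^{-1-u}
\]
on a domain that does not depend on $u$. Changing variables from $s$ to $w$ shows that $w$ has the Gamma$(2-u)$ law, $y/a$ has the Beta$(u,1-u)$ law, and $z/(a-y)$ has the Pareto law with index $u$. Differentiating the definition of $w$ gives
\[
(1-u)\partial_u\log w=\log\frac wy+\log\frac{\sin u\vartheta}{\sin(1-u)\vartheta}+u\vartheta\cot u\vartheta-(1-u)\vartheta\cot(1-u)\vartheta .
\]
The trigonometric terms are bounded for $\vartheta\in(0,\pi)$ and $u\in[\beta_-,\beta_+]$. The score is thus bounded in modulus by $C(1+w)(1+|\log w|+|\log y|)+|\log z|$, whose second moment is at most $C(1+\log^2a)$. Now apply \eqref{fisher}.
\end{proof}

For the noisy case, fix a smooth function $\chi$ with values in $[0,1]$ and smooth square root, equal to $0$ on $(0,1/2]$ and to $1$ on $[1,\infty)$. For $\epsilon\in(0,1/2)$ and $u\in[\beta,b]$, let $\nu_u^\epsilon$ equal $\nu_\beta$ on $(0,\epsilon]$ and $\nu_u$ on $(\epsilon,\infty)$. Split a subordinator with this L\'evy measure into independent \textit{long} jumps, with intensity $\chi\nu_u$, and \textit{short} jumps, with intensity $\mu_u=(1-\chi)\nu_u^\epsilon$.

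The path is then a concatenation of i.i.d.\ \textit{cycles}. In a cycle, a subordinator $\tilde D$ with L\'evy measure $\mu_u$ runs for an independent exponential time $S$, after which a long jump with density $\varphi_u\propto\chi\nu_u$ occurs. Let $L$ be the sum of $\tilde D_S$ and this jump. The clock within the cycle is
\[
M(t)=\Leb\{s\le S:\tilde D_s\le t\}.
\]
For a cycle starting at time $t_*$, let $t_1<t_2<\cdots$ be the positive elements of $\Delta\mathbb Z-t_*$. The \textit{record} of the cycle is
\[
\bigl(S,\ L,\ B_S,\ (B_{M(t_k)}+\Delta^{-1/2}\ve_k)_{t_k\le L}\bigr),
\]
where $B$ is restarted at the beginning of the cycle. Let $d(t_*)$ be the Hellinger distance between the laws of the record for $u=\beta$ and $u=b$.

\begin{lemma}\label{cycle}
Let $b\le\beta+(1-\beta)/4$. The following hold uniformly in $\epsilon$ and $\Delta\in(0,1]$.
\begin{enumerate}
\item[(1)] $\Delta^{-1}\int_0^\Delta d(t_*)^2\,\dd t_*\le C(b-\beta)^2$.
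\item[(2)] $d(0)\to0$ as $b\downarrow\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{fisher}, changing the index in the laws of $S$ and of the long jump costs at most $C(b-\beta)$ in Hellinger distance. We therefore keep these laws at $u=\beta$, condition on $S$, and vary only $\mu_u$. Let $\omega$ be the Poisson measure of short jumps on $[0,S]\times(0,1]$. The conditional law $Q_\omega$ of the record given $\omega$ does not depend on $u$.

\textit{Step 1: comparison of two clocks.}
Suppose that $\omega,\omega'$ satisfy $\sup_{s\le S}|\tilde D_s-\tilde D_s'|\le x$. Then $\delta=M-M'$ satisfies $|\delta(t)|\le M(t+x)-M(t-x)$. We claim that
\begin{align}\label{gauss}
\dH^2(Q_\omega,Q_{\omega'})\le Cx^2+C\bigl(1+S^{-1}+\tilde D_S+x\bigr)\,\Delta\sum_k\delta(t_k)^2 .
\end{align}
The two laws of $L$ are translates of $\varphi_\beta$. Since $(\sqrt{\varphi_\beta})'\in L^2(\R)$, they account for the first term. Now fix $L$ and condition on $B_S$, which has the same law in both cases. The $d$ coordinates are independent, so consider one of them. The observations are Gaussian with mean vector $\mathbf m=(B_SM(t_k)/S)_k$ and covariance $\Sigma=\Delta^{-1}I+\Gamma$, where
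\[
\Gamma_{kl}=M(t_k)\wedge M(t_l)-M(t_k)M(t_l)/S .
\]
The squared Hellinger distance is at most the symmetrized Kullback--Leibler divergence, which equals
\[
\tfrac12\operatorname{tr}\bigl(\Sigma^{-1}(\Gamma-\Gamma')\Sigma'^{-1}(\Gamma-\Gamma')\bigr)+\tfrac12(\mathbf m-\mathbf m')^\top(\Sigma^{-1}+\Sigma'^{-1})(\mathbf m-\mathbf m').
\]
As $\Sigma,\Sigma'\ge\Delta^{-1}I$, this is at most $\Delta^2\sum_{k,l}(\Gamma_{kl}-\Gamma'_{kl})^2+\Delta|\mathbf m-\mathbf m'|^2$. We have $|\Gamma_{kl}-\Gamma_{kl}'|\le|\delta(t_k)|+|\delta(t_l)|$. Both entries vanish unless $t_k,t_l\le\tilde D_S+x$, and at most $(\tilde D_S+x+1)/\Delta$ indices satisfy this restriction. Averaging over $B_S$ proves \eqref{gauss}.

\textit{Step 2: proof of (2).}
Couple the short jumps for $\mu_\beta$ and $\mu_b$ through their common part $\mu_\beta\wedge\mu_b$. Then $x=\sup_{s\le S}|\tilde D_s-\tilde D_s'|$ has conditional mean at most
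\[
S\int y\,|\mu_b-\mu_\beta|(\dd y)\le CS(b-\beta).
\]
Also $\Delta\sum_k\delta(t_k)^2\le(\tilde D_S+x+1)\sup_t(M(t+x)-M(t-x))^2$. The function $M$ is uniformly continuous, and its law does not depend on $b,\epsilon,\Delta$. Hence the right side of \eqref{gauss} tends to $0$ in probability, uniformly. Since $\dH^2$ is jointly convex and bounded, (2) follows.

\textit{Step 3: insertion of one jump.}
Let $\omega^+$ be $\omega$ with an additional jump of size $x\le1$ at time $s$. Put
\[
p=\frac{1+\beta}2,\qquad \Pi(\omega)=\sum_{(s_i,x_i)\in\omega}x_i^p .
\]
Then $\tilde D_S\le\Pi$. Since $p-u\ge(1-\beta)/4$, we have $\int x^p\,\mu_u(\dd x)\le C$ and $\|\Pi\|_4\le C(1+S)$. For the pair $\omega,\omega^+$, the average of $\Delta\sum_k\delta(t_k)^2$ over $t_*\in[0,\Delta]$ is
\[
\int\delta(t)^2\,\dd t\le\int\bigl(M(t+x)-M(t-x)\bigr)^2\,\dd t\le2x\,\Xi,
\]
where $\Xi=\Leb\{(s_1,s_2)\in[0,S]^2:|\tilde D_{s_1}-\tilde D_{s_2}|<2x\}$. For fixed $s_1$, the admissible $s_2>s_1$ precede the next jump larger than $2x$. For $x\le1/8$, such jumps occur at rate at least $cx^{-\beta}$. Minkowski's inequality, together with the bound $\Xi\le S^2$ for $x>1/8$, gives $\|\Xi\|_2\le CS(1+S)x^\beta$. By \eqref{gauss} and H\"older's inequality,
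\begin{align}\label{insert}
\frac1\Delta\int_0^\Delta\E\bigl[(2+\Pi(\omega))\,\dH^2(Q_\omega,Q_{\omega^+})\bigr]\,\dd t_*\le C(1+S)^4x^{1+\beta}.
\end{align}

\textit{Step 4: proof of (1).}
Only the finitely many jumps larger than $\epsilon$ are affected by $u$. So the law of $\omega$ is differentiable in quadratic mean, with score
\[
\mathcal L=\int q(x)\,\bigl(\omega(\dd s,\dd x)-\dd s\,\mu_u(\dd x)\bigr).
\]
Here $q(x)=\partial_u\log(\dd\nu_u^\epsilon/\dd x)$ vanishes on $(0,\epsilon]$ and satisfies $|q(x)|\le C+|\log x|$. Differentiability in quadratic mean passes to the record $O$, whose score is $\E[\mathcal L\mid O]$ \cite{LY}. Its Fisher information $\mathcal I_u$ is therefore the supremum of $(\E[f(O)\mathcal L])^2$ over bounded $f$ with $\E f(O)^2\le1$.

Write $\iint$ for integration against $\dd s\,\mu_u(\dd x)$. The Mecke formula \cite[Theorem 4.1]{LP} states that $\E\sum_{(s,x)\in\omega}\Psi(s,x,\omega)=\iint\E\Psi(s,x,\omega^+)$ for measurable $\Psi\ge0$. It gives
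\[
\E[f(O)\mathcal L]=\iint q(x)\,\E[Q_{\omega^+}f-Q_\omega f].
\]
Moreover,
\[
|Q_{\omega^+}f-Q_\omega f|^2\le2\,\dH^2(Q_\omega,Q_{\omega^+})\,(Q_{\omega^+}f^2+Q_\omega f^2).
\]
We apply the Cauchy--Schwarz inequality with the weight $\lambda=x^p/(1+\Pi(\omega^+))$. A second use of the Mecke formula, and the bound $\lambda\le x^p$, show that
\[
\iint\E[\lambda\,Q_{\omega^+}f^2]=\E\Bigl[\frac{\Pi}{1+\Pi}\,Q_\omega f^2\Bigr]\le1,\qquad
\iint\E[\lambda\,Q_\omega f^2]\le CS .
\]
Consequently,
\[
\mathcal I_u\le C(1+S)\iint q(x)^2x^{-p}\,\E\bigl[(2+\Pi(\omega))\,\dH^2(Q_\omega,Q_{\omega^+})\bigr].
\]
By \eqref{insert} and $\mu_u(\dd x)\le Cx^{-1-u}\,\dd x$, the average of $\mathcal I_u$ over $t_*$ is at most
\[
C(1+S)^6\int_0^1(1+\log^2x)\,x^{\beta-u-p}\,\dd x\le C(1+S)^6,
\]
because $p+u-\beta\le(3+\beta)/4<1$. Apply \eqref{fisher} and average over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
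In both cases below, the data are obtained from a sequence of steps by a procedure that does not depend on the index. We take $N=\lceil C_1h^{-\beta}\rceil$, with $C_1$ so large that, for $u=\beta$, the first $N$ steps cover $[0,1/h]$ with probability at least $3/4$. If \eqref{chain} applies to these $N$ steps, a maximal coupling shows that the laws of the data are at distance at most $1/4+1/4$.

Suppose first that $\Delta=1$. When $D$ is at a point $t$, one step consists in running it until it passes the next integer, which is at distance $a=\lfloor t\rfloor+1-t$. We record the operational time used and the advance of $D$; they have the law of $(E_a,T_a)$. These records determine $E$ at all integers, and \eqref{rescaled} is obtained by adding independent $B$ and $\ve_i$. Lemma \ref{count} provides $C_1$. At the first step $a=1$. Afterwards $1-a$ is the fractional part of an overshoot, which has a decreasing density by \eqref{over}. Hence $\P(a\le x)\le x$ and $\E\log^2a\le2$. By Lemma \ref{exact},
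\[
\E\sum_{i\le N}d_i^2\le CN(b-\beta)^2\le CC_1c_3^2,
\]
and \eqref{chain} applies if $c_3$ is small.

Suppose next that the noise variance is $1/\Delta$. Replace $\nu_b$ by $\nu_b^\epsilon$ and take the cycles as steps. Their records determine the data, apart from the observation at time $0$, which is pure noise. Each long jump exceeds $1/h$ with probability at least $ch^\beta$ when $u=\beta$, and this provides $C_1$. Every cycle after the first begins at the end of a long jump. Since $\varphi_\beta$ has bounded variation and $\Delta\le1$, its starting time modulo $\Delta$ has a density bounded by
\[
\sup_t\sum_{k\in\mathbb Z}\varphi_\beta(t+k\Delta)\le C/\Delta .
\]
Lemma \ref{cycle} now gives
\[
\E\sum_{i\le N}d_i^2\le d(0)^2+CN(b-\beta)^2\le o(1)+CC_1c_3^2,
\]
uniformly in $\epsilon$ and $\sigma$. So \eqref{chain} applies for small $c_3$ and large $n$. As $\epsilon\downarrow0$, subordinators with L\'evy measures $\nu_b^\epsilon$ can be coupled to converge locally uniformly, in probability, to a $b$-stable one. The limit is strictly increasing, so the inverses converge as well, and the laws of the data converge weakly. Total variation distance is lower semicontinuous under weak convergence, and the bound $1/2$ persists.

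Finally, the events $\{|\hat\beta-u|<(b-\beta)/2\}$ for $u=\beta$ and $u=b$ are disjoint. The two error probabilities therefore sum to at least $1/2$.
\end{proof}

\begin{remark}
(1) Theorem \ref{lower} uses only a two-parameter model. Thus ignorance of $F$, of the dependence of $G$ on $(t,x)$, and of $\nu$ within \eqref{levy} does not affect the rate.

(2) In tracking experiments the frame interval and the noise level are often fixed while the path becomes longer. The data are then $Y_i=\gamma B_{E_i}+\sigma\ve_i$ for $i\le n$, with $E$ inverse stable and $\gamma\in[1/K,K]$ unknown. The optimal rate here is $n^{-\beta/2}$. The lower bound is the case $\Delta=1$ above. For the upper bound, $(n^{-\beta/2}Y_i)$ is an instance of \eqref{data}, and the pilot $\beta'$ is unchanged by rescaling the data. The proof of Theorem \ref{upper} then applies to $(n^{-\beta'/2}Y_i)$, with $2K$ in place of $K$ and noise level $\sigma n^{-\beta'/2}$, for which $h_n(\beta')=1/n$.

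(3) The identity \eqref{deconv} uses the assumption that the errors are Gaussian with known variance. We do not treat other error laws, and we do not identify the optimal constant in front of $r_n(\beta)$.
\end{remark}

\end{document}
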